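# The representation category of the quantum group of a Koszul multilinear form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bichon proved that the comodule category of the quantum group of a non-degenerate bilinear form depends only on one trace. We extend this theorem to Koszul forms of every degree $d\ge2$, over any field. These are the superpotentials of Koszul Artin–Schelter regular algebras; for $d=2$ they are exactly Bichon's forms. We show that $d-1$ traces form a complete invariant of the monoidal category. We also determine all Hopf algebras having this category, their isomorphisms, their Galois objects and their simple comodules.

## 1. Introduction

Throughout, $k$ is an arbitrary field, comodules are right comodules, and monoidal functors are strong and $k$-linear. We write $H\sim\widetilde H$ if two Hopf algebras have monoidally equivalent comodule categories.

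### Koszul forms

Let $d\ge 2$. Let $\Lambda=\Lambda_0\oplus\dots\oplus\Lambda_d$ be a finite-dimensional Koszul algebra with $\Lambda_0=k$ and $\Lambda_1=V$. Suppose that $\tau:\Lambda_d\to k$ is an isomorphism and that all the pairings $\tau(yx)$ on $\Lambda_{d-i}\times\Lambda_i$ are perfect. We call
$$w(v_1,\dots,v_d)=\tau(v_1\cdots v_d)$$
a **Koszul form of degree $d$**. It determines $(\Lambda,\tau)$, because $\Lambda_i=V^{\otimes i}/\{x: w(x\otimes V^{\otimes(d-i)})=0\}$.

By [Sm, Prop. 5.10], these algebras $\Lambda$ are exactly the quadratic duals of the Koszul Artin–Schelter regular algebras $A$ of global dimension $d$, with no growth condition on $A$.

The Nakayama automorphism $\nu$ of $\Lambda$ is defined by $\tau(xy)=\tau(y\,\nu(x))$. Put
$$t_i=\operatorname{tr}(\nu|_{\Lambda_i}),\qquad P_w(X)=\sum_{i=0}^d t_iX^i .$$
Then $t_0=t_d=1$, and rescaling $w$ does not change $P_w$.

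Let $H(w)$ be the universal Hopf algebra coacting on $V$ so that $w:V^{\otimes d}\to k$ is colinear. It was introduced by Bichon and Dubois-Violette [BDV].

**Bilinear forms.** The Koszul forms of degree 2 are the non-degenerate bilinear forms on spaces of dimension at least 2 (see [Zh]). If $w$ has matrix $E$, then $H(w)$ is the Hopf algebra $\mathcal B(E)$ of Dubois-Violette and Launer, and
$$P_w=1+\operatorname{tr}(E\,{}^tE^{-1})X+X^2 .$$

**Quantum determinants.** Let $\mathbf q=(q_1,\dots,q_d)$ with $q_1\cdots q_d=1$. Let $\Lambda$ be the quantum exterior algebra on $x_1,\dots,x_d$ with relations
$$x_a^2=0,\qquad x_bx_a=-x_ax_b\ \ (a<b<d),\qquad x_dx_a=-q_a^{-1}x_ax_d\ \ (a<d),$$
and let $\tau(x_1\cdots x_d)=1$. Call the resulting Koszul form $\det_{\mathbf q}$. Here $\nu(x_a)=(-1)^{d-1}q_ax_a$, so
$$P_{\det_{\mathbf q}}=\prod_{a=1}^d\bigl(1+(-1)^{d-1}q_aX\bigr).$$
For $d=2$ we have $H(\det_{(q,q^{-1})})=\mathcal O(SL_q(2))$.

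### Previous results

* Bichon [B1] proved that $\mathcal B(E)\sim\mathcal O(SL_q(2))$ when $q^2+\operatorname{tr}(E\,{}^tE^{-1})q+1=0$. He also classified the $\mathcal B(E)$ up to isomorphism in characteristic zero. The Galois objects of $\mathcal B(E)$ were classified by Aubriot [Au]; see also [B2]. Mrozinski [Mr] proved a $GL(2)$ analogue.
* For general $d$, Raedschelders and Van den Bergh [RV] treated Manin's "$GL$-type" Hopf algebra $\underline{\rm aut}(A)$. They proved that it is quasi-hereditary and that its monoidal comodule category depends only on $d$. The Hopf algebra $H(w)$ is its "$SL$-type" quotient, in which the quantum determinant equals 1 (see [CWW]). The equivalences of [RV] do not in general descend to these quotients, even for $d=2$.
* Huang, Nguyen, Ure, Vashaw, Veerapen and Wang [H1] constructed candidate $SL$-type bi-Galois objects in every degree. The problem is to decide when they are non-zero. Huang, Nguyen, Vashaw, Veerapen and Wang [H2] proved a necessary condition, equality of quantum Hilbert series, and gave characterizations in degree 2. Through the Koszul complex, the quantum Hilbert series carries the same information as $P_w$.

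To my knowledge, neither the sufficiency of this condition nor the monoidal classification of the $H(w)$ was known for any $d\ge3$.

### New results

**Theorem A.** *Let $w,w'$ be Koszul forms, of any degrees and on spaces of any dimensions, with algebras $\Lambda,\Lambda'$.*

1. *$H(w)\sim H(w')$ if and only if $P_w=P_{w'}$.*
2. *Every Hopf algebra $\widetilde H\sim H(w)$ is isomorphic to $H(w'')$ for a Koszul form $w''$ with $P_{w''}=P_w$.*
3. *$H(w)\cong H(w')$ if and only if $w'$ is isomorphic to a non-zero multiple of $w$.*
4. *$H(w')$ is a 2-cocycle twist of $H(w)$ if and only if $P_w=P_{w'}$ and $\dim\Lambda_i=\dim\Lambda'_i$ for all $i$.*

The equivalences in Theorem A are arbitrary: they are not assumed to send $V$ to $V'$.

**Corollary B.** *Let $k$ be algebraically closed and let $w$ be a Koszul form of degree $d$. Write $P_w=\prod_a(1+(-1)^{d-1}q_aX)$. Then*
$$\operatorname{Comod}H(w)\ \simeq^{\otimes}\ \operatorname{Comod}H({\det}_{\mathbf q}).$$
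*The monoidal categories arising in degree $d$ are classified by $(t_1,\dots,t_{d-1})\in k^{d-1}$, and every value occurs.*

For $d=2$, the displayed equivalence is the main theorem of [B1].

The proof has two main steps. Theorem 3 is a Poincaré–Birkhoff–Witt theorem for the bi-Galois objects, which settles their non-vanishing. Theorem 8 shows that every monoidal equivalence preserves the form up to a scalar. Along the way we classify the Galois objects (Proposition 5) and the simple comodules (Theorem 6).

The bi-Galois strategy is Bichon's, and Proposition 5 follows the degree 2 argument of [Au, B2]. From [RV] come the ideas of using all the $\Lambda_i$ as generators, of exploiting distributivity, and of building simple comodules from standard and costandard ones.

### Results used without proof

Call a family of subspaces *distributive* if the ambient space has a basis such that each member is spanned by a subset of it. We say that such a basis is *adapted* to the family.

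**(T1)** (Backelin; [PP, Ch. 1, Prop. 7.1 and Ch. 2, Thm. 4.1].) A quadratic algebra $T(U)/(Q)$ is Koszul if and only if, for every $n$, the subspaces $Q_r=U^{\otimes(r-1)}\otimes Q\otimes U^{\otimes(n-r-1)}$ of $U^{\otimes n}$ form a distributive family.

**(T2)** ([BG, Lemma 3.3 and Thm. 4.1]; [PP, Ch. 5].) Let $T(Z)/(R)$ be Koszul, let $\varphi:R\to k\oplus Z$ be linear, and put $\mathcal P=\{r-\varphi(r):r\in R\}$. Suppose that
$$(\varphi\otimes1-1\otimes\varphi)\bigl((R\otimes Z)\cap(Z\otimes R)\bigr)\subset\mathcal P .$$
Then the natural map $T(Z)/(R)\to\operatorname{gr}\bigl(T(Z)/(\mathcal P)\bigr)$ is an isomorphism.

**(T3)** The following facts of Hopf–Galois theory.

* **(a)** $H\sim\widetilde H$ if and only if there is an $H$-$\widetilde H$-bi-Galois object $G$. In that case $-\square_HG$ is a monoidal equivalence, and the left $H$-Galois object $G$ determines $\widetilde H$ up to isomorphism [Sc].
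* **(b)** For a left Galois object $G$, the functor $-\square_HG$ is a *fibre functor*: an exact faithful monoidal functor from finite-dimensional comodules to finite-dimensional vector spaces. Its monoidal structure is given by the product of $G$. The coinvariants of $G$ are $k$, and every morphism of Galois objects is bijective (Ulbrich, Schneider; [B2, Thm. 1.14 and Prop. 1.6]).
* **(c)** If all the algebras $\mathcal C(x,y)$ of a cogroupoid are non-zero, then $\mathcal C(x,y)$ is $\mathcal C(x,x)$-$\mathcal C(y,y)$-bi-Galois [B2, Def. 2.4 and Prop. 2.8].
* **(d)** $\widetilde H$ is a 2-cocycle twist of $H$ if and only if some monoidal equivalence between their comodule categories preserves dimensions (Schauenburg, Etingof–Gelaki; [Sc] and [B2, Thms. 1.8 and 1.17]).

## 2. Linear algebra

Fix a Koszul form $w$ of degree $d$. Put $I=\{1,\dots,d-1\}$, and $\Lambda_s=0$ for $s>d$. For a word $\lambda=(i_1,\dots,i_n)$ in $I$, put
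$$\ell(\lambda)=n,\qquad |\lambda|=\sum_s i_s,\qquad \lambda^\vee=(d-i_n,\dots,d-i_1),\qquad \Lambda_\lambda=\Lambda_{i_1}\otimes\dots\otimes\Lambda_{i_n},$$
with $\Lambda_\emptyset=k$. There is a perfect pairing of $\Lambda_{\lambda^\vee}$ with $\Lambda_\lambda$:
$$\langle y_n\otimes\dots\otimes y_1,\ x_1\otimes\dots\otimes x_n\rangle=\prod_s\tau(y_sx_s).$$

Choose bases $(u_a)$ of $\Lambda_i$ and $(u^a)$ of $\Lambda_{d-i}$ that are dual for this pairing, and put $c_i=\sum_au_a\otimes u^a$. Then
$$\sum_au_a\,\tau(u^ax)=x,\qquad \sum_a\tau(yu_a)\,u^a=y,\qquad \sum_a\tau(u_au^a)=t_i. \tag{1}$$

Let $0\le i,j\le d$. For $i+j\le d$, let $m_{ij}:\Lambda_i\otimes\Lambda_j\to\Lambda_{i+j}$ be the product, which is surjective. For $i+j\ge d$, define
$$\delta_{ij}:\Lambda_{i+j-d}\to\Lambda_i\otimes\Lambda_j,\qquad \delta_{ij}(x)=c_i\,(1\otimes x)=(x\otimes1)\,c_{d-j}. \tag{2}$$
The two expressions agree, since by (1) the functional $\tau(y\,\cdot)\otimes\tau(\cdot\,y')$ takes the value $\tau(yxy')$ on both.

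We identify $\Lambda_0$ and $\Lambda_d$ with $k$, the latter through $\tau$. If $i$ or $j$ lies in $\{0,d\}$, then $m_{ij}$ and $\delta_{ij}$, when defined, become identity maps. We omit subscripts when they are clear.

Formula (2) gives the Frobenius identities
$$\begin{aligned}(m_{ij}\otimes1)(1\otimes\delta_{jl})&=\delta_{i+j,l}\,m_{i,j+l-d}&&(i+j\le d\le j+l),\\ (1\otimes m_{jl})(\delta_{ij}\otimes1)&=\delta_{i,j+l}\,m_{i+j-d,l}&&(j+l\le d\le i+j).\end{aligned} \tag{3}$$
Formulas (1) and (2) give
$$\langle y_2\otimes y_1,\delta x\rangle=\tau(y_2y_1x),\qquad \langle\delta y,x_1\otimes x_2\rangle=\tau(yx_1x_2). \tag{4}$$
Thus $\delta$ is the transpose of $m$ on either side of the pairing. In particular, $\delta$ is injective and coassociative.

For $1\le p<\ell(\lambda)$ we define two subspaces of $\Lambda_\lambda$.

* $K_p$ is the kernel of multiplying the factors $p$ and $p+1$. It is the whole space if $i_p+i_{p+1}>d$.
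* $Y_p$ is the image of $1\otimes\delta_{i_p,i_{p+1}}\otimes1$. It is zero if $i_p+i_{p+1}<d$.

Write $K_p^\perp\subset\Lambda_\lambda^*$ for the annihilator of $K_p$, and put
$$D(\lambda)=\bigcap_pK_p,\qquad N(\lambda)=\Lambda_\lambda\Big/\sum_pY_p .$$
If $\ell(\lambda)\le1$, both are $\Lambda_\lambda$. By (4), with $n=\ell(\lambda)$,
$$Y_p\subset\Lambda_\lambda\ \text{ is the orthogonal of }\ K_{n-p}\subset\Lambda_{\lambda^\vee}. \tag{5}$$

**Lemma 1.** *Let $\lambda$ be a non-empty word.*

1. *Each of the families $(K_p^\perp)_p$ and $(Y_p)_p$ is distributive.*
2. *$\sum_pK_p$ is the kernel of the product $\Lambda_\lambda\to\Lambda_{|\lambda|}$.*
3. *Let $\ell(\lambda)=3$. The space $K_1^\perp\cap K_2^\perp$ is zero if $|\lambda|>d$, and otherwise consists of the functionals $f\,m(m\otimes1)=f\,m(1\otimes m)$. The space $Y_1\cap Y_2$ is zero if $|\lambda|<2d$, and otherwise is the image of $(\delta\otimes1)\delta=(1\otimes\delta)\delta$.*

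*Proof.* Write $\Lambda=T(V)/(Q)$ and $r_p=i_1+\dots+i_p$. Consider the surjection $\pi:V^{\otimes|\lambda|}\to\Lambda_\lambda$. Its kernel is the sum of the $Q_r$ with $r$ different from every $r_p$, and
$$\pi^{-1}(K_p)=\ker\pi+Q_{r_p}.$$
Summing over $p$ gives part 2.

By (T1), choose a basis of $V^{\otimes|\lambda|}$ adapted to all the $Q_r$. Its vectors outside $\ker\pi$ map to a basis of $\Lambda_\lambda$ adapted to all the $K_p$. The dual basis is adapted to the $K_p^\perp$. Applying this to $\lambda^\vee$ and using (5) completes part 1.

Part 3 follows from part 2, for $\lambda$ and for $\lambda^\vee$, by taking annihilators. ∎

## 3. The algebras $H(w,w')$

Let $w,w'$ be Koszul forms of the same degree $d$. Primes denote the data attached to $w'$. Put $Z=\bigoplus_{i\in I}\Lambda_i^*\otimes\Lambda'_i$, so that
$$T(Z)=\bigoplus_\lambda\Lambda_\lambda^*\otimes\Lambda'_\lambda .$$
Write $[f|x]$ for $f\otimes x\in\Lambda_\lambda^*\otimes\Lambda'_\lambda$. The product is $[f|x][g|y]=[f\otimes g\,|\,x\otimes y]$.

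Define $H(w,w')$ as the quotient of $T(Z)$ by the following relations, for $i,j\in I$ and all $f,x,g,y$ in the appropriate spaces:
$$[f\,m_{ij}\,|\,x]=[f\,|\,m'_{ij}x]\qquad(i+j\le d), \tag{M}$$
$$[g\,|\,\delta'_{ij}y]=[g\,\delta_{ij}\,|\,y]\qquad(i+j\ge d). \tag{C}$$
If $i$ or $j$ lies in $\{0,d\}$, these equations are tautologies. For $d=2$, the algebra $H(w,w')$ is Bichon's $\mathcal B(E,F)$.

**Lemma 2.** *The algebras $H(w,w')$ form a cogroupoid, and $H(w,w)=H(w)$.*

*Proof.* Define $\Delta:H(w,w'')\to H(w,w')\otimes H(w',w'')$ and $\varepsilon:H(w,w)\to k$ by
$$\Delta[f|x]=\sum_a[f|e_a]\otimes[e_a^*|x],\qquad \varepsilon[f|x]=f(x),$$
where $(e_a)$ is a basis of $\Lambda'_\lambda$. The relations say that the matrices of generators intertwine $m',\delta'$ with $m,\delta$. This property holds for identity matrices and is preserved by matrix products. Hence $\Delta$ and $\varepsilon$ are well-defined algebra maps, and they are clearly coassociative and counital.

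For $y\in\Lambda_{\lambda^\vee}$ and $x\in\Lambda'_\lambda$, put
$$S\bigl[\langle y,\cdot\rangle\,\big|\,x\bigr]=\bigl[\langle\cdot,x\rangle\,\big|\,y\bigr].$$
This map reverses products, and by (4) it exchanges (M) and (C). So it defines an anti-homomorphism $H(w,w')\to H(w',w)$.

It suffices to check the antipode axioms on generators. Let $x\in\Lambda_i$ and $f=\langle y,\cdot\rangle$ with $y\in\Lambda_{d-i}$. Write $c'_i=\sum u_a\otimes u^a$, so that $u_a^*=\langle u^a,\cdot\rangle$. By (M), (C) and (1),
$$\sum_aS[f|u_a]\;[u_a^*|x]=[m'_{d-i,i}\,|\,y\otimes x]=\tau(yx)=f(x),$$
$$\sum_a[f|u_a]\;S[u_a^*|x]=[f\otimes\langle\cdot,x\rangle\,|\,c'_i]=(f\otimes\langle\cdot,x\rangle)(c_i)=f(x).$$
Thus we have a cogroupoid.

The Hopf algebra $H(w,w)$ coacts on $\Lambda_i$ by $x\mapsto\sum e_a\otimes[e_a^*|x]$, where now $(e_a)$ is a basis of $\Lambda_i$. The maps $m$, $\delta$ and $w$ are colinear. Since $m$ is surjective, the coefficients of $V$ generate $H(w,w)$.

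Suppose a Hopf algebra $\widetilde H$ coacts on $V$ with $w$ colinear. The induced map $V^{\otimes i}\to(V^{\otimes(d-i)})^*$ is colinear. So the $\Lambda_i$ are quotient comodules of the $V^{\otimes i}$, and $m$ is colinear. The pairing identifies $\Lambda_{d-i}$ with the dual comodule of $\Lambda_i$, and $c_i$ with the coevaluation. Hence $c_i$ is colinear, and so is $\delta$ by (2). The coefficients of the $\Lambda_i$ therefore satisfy (M) and (C). This gives a unique Hopf algebra map $H(w,w)\to\widetilde H$ compatible with the coactions on $V$, which is the universal property of $H(w)$. ∎

## 4. A Poincaré–Birkhoff–Witt theorem

Filter $H(w,w')$ by giving $Z$ degree 1.

**Theorem 3.** *$H(w,w')\ne0$ if and only if $P_w=P_{w'}$. In that case the natural map*
$$\bigoplus_{\ell(\lambda)=n}D(\lambda)^*\otimes N'(\lambda)\longrightarrow\operatorname{gr}_nH(w,w')$$
*is an isomorphism for every $n\ge0$.*

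*Proof.* For $i\in I$, the element $[m_{i,d-i}\,|\,c'_i]$ equals $t'_i$ by (M) and equals $t_i$ by (C). So $H(w,w')\neq0$ forces $P_w=P_{w'}$.

Assume now that $P_w=P_{w'}$. We verify the hypotheses of (T2).

**Step 1: the presentation.** Put
$$R=\bigoplus_{\ell(\lambda)=2}\bigl(K_1^\perp\otimes\Lambda'_\lambda+\Lambda_\lambda^*\otimes Y'_1\bigr)\subset Z\otimes Z .$$
Define $\varphi:R\to k\oplus Z$ by
$$\varphi[fm\,|\,x]=[f\,|\,m'x],\qquad \varphi[g\,|\,\delta'y]=[g\delta\,|\,y].$$
Each formula is well defined on its own summand, since $m$ is surjective and $\delta'$ is injective.

For $\lambda=(i,j)$ the two summands intersect in $K_1^\perp\otimes Y'_1$. This is zero unless $i+j=d$, when it is spanned by $[m_{ij}|c'_i]$. On that element the two formulas give $t'_i$ and $t_i$, which are equal. So $\varphi$ is well defined, and $\mathcal P=\{r-\varphi(r)\}$ is the span of the defining relations.

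**Step 2: $T(Z)/(R)$ is Koszul.** Let $R_p\subset Z^{\otimes n}$ be the copy of $R$ in positions $p,p+1$. Then
$$R_p=\bigoplus_{\ell(\lambda)=n}\bigl(K_p^\perp\otimes\Lambda'_\lambda+\Lambda_\lambda^*\otimes Y'_p\bigr). \tag{6}$$
By Lemma 1, choose a basis of $\Lambda_\lambda^*$ adapted to all the $K_p^\perp$ and a basis of $\Lambda'_\lambda$ adapted to all the $Y'_p$. The product bases, taken over all $\lambda$, are adapted to all the $R_p$. Now apply (T1).

**Step 3: the overlap condition.** Fix $\lambda=(i,j,l)$. The same product basis shows that the $\lambda$-component of $R_1\cap R_2$ is
$$(K_1^\perp\cap K_2^\perp)\otimes\Lambda'_\lambda\ +\ \Lambda_\lambda^*\otimes(Y'_1\cap Y'_2)\ +\ K_1^\perp\otimes Y'_2\ +\ K_2^\perp\otimes Y'_1 .$$
Write $\equiv$ for congruence modulo the vector space $\mathcal P$. We show that $(\varphi\otimes1)s\equiv(1\otimes\varphi)s$ on a spanning set of each non-zero summand.

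*First summand.* By Lemma 1(3), take $s=[f\,m(m\otimes1)\,|\,x]=[f\,m(1\otimes m)\,|\,x]$. Then
$$(\varphi\otimes1)s=[fm\,|\,(m'\otimes1)x]\equiv[f\,|\,m'(m'\otimes1)x],$$
$$(1\otimes\varphi)s=[fm\,|\,(1\otimes m')x]\equiv[f\,|\,m'(1\otimes m')x].$$
These agree by associativity.

*Second summand.* By Lemma 1(3), take $s=[g\,|\,(\delta'\otimes1)\delta'y]=[g\,|\,(1\otimes\delta')\delta'y]$. Then
$$(\varphi\otimes1)s=[g(\delta\otimes1)\,|\,\delta'y]\equiv[g(\delta\otimes1)\delta\,|\,y],$$
$$(1\otimes\varphi)s=[g(1\otimes\delta)\,|\,\delta'y]\equiv[g(1\otimes\delta)\delta\,|\,y].$$
These agree by coassociativity.

*Third summand.* Here $i+j\le d\le j+l$, and we take $s=[h(m\otimes1)\,|\,(1\otimes\delta')y]$. By the first identity in (3),
$$(\varphi\otimes1)s=[h\,|\,(m'\otimes1)(1\otimes\delta')y]=[h\,|\,\delta'm'y]\equiv[h\delta\,|\,m'y],$$
$$(1\otimes\varphi)s=[h(m\otimes1)(1\otimes\delta)\,|\,y]=[h\delta m\,|\,y]\equiv[h\delta\,|\,m'y].$$
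If $i+j=d$ or $j+l=d$, the corresponding congruence is an equality.

*Fourth summand.* Here $j+l\le d\le i+j$, and we take $s=[h(1\otimes m)\,|\,(\delta'\otimes1)y]$. By the second identity in (3),
$$(\varphi\otimes1)s=[h\delta m\,|\,y]\equiv[h\delta\,|\,m'y]\equiv[h\,|\,\delta'm'y]=(1\otimes\varphi)s .$$

**Conclusion.** By (T2), $\operatorname{gr}H(w,w')=T(Z)/(R)$. By (6), its $\lambda$-component is
$$\Bigl(\Lambda_\lambda^*\Big/\sum_pK_p^\perp\Bigr)\otimes\Bigl(\Lambda'_\lambda\Big/\sum_pY'_p\Bigr)=D(\lambda)^*\otimes N'(\lambda).$$
The empty word contributes $k$, so $H(w,w')\neq0$. ∎

By Lemma 2 and (T3)(a),(c), it follows that $P_w=P_{w'}$ implies $H(w)\sim H(w')$. This proves the "if" part of Theorem A(1), and the equivalence displayed in Corollary B.

## 5. Galois objects

**Lemma 4.** *Suppose $P_w=P_{w'}$, and let $F=-\square_{H(w)}H(w,w')$. There are comodule isomorphisms $\Lambda'_i\cong F(\Lambda_i)$ that identify $m',\delta'$ with $F(m),F(\delta)$.*

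*Proof.* Let $G=H(w,w')$, with left coaction $\alpha$. Choose bases $(e_a)$ of $\Lambda_i$ and $(e'_b)$ of $\Lambda'_i$, and put $z_{ab}=[e_a^*|e'_b]$. The map $e'_b\mapsto\sum_ae_a\otimes z_{ab}$ is a comodule map $\Lambda'_i\to F(\Lambda_i)$. Relations (M) and (C) say that these maps are compatible with $m$ and $\delta$.

By the antipode axioms, the rectangular matrix $z$ has a two-sided inverse over $G$. So each element of $\Lambda_i\otimes G$, viewed as a column, is uniquely of the form $z\xi$ with $\xi$ a column over $G$. It lies in the cotensor product exactly when
$$\alpha(z)\,\alpha(\xi)=\alpha(z)\,(1\otimes\xi).$$
Since $\alpha(z)$ is invertible, this means that the entries of $\xi$ are coinvariant, that is, scalars. Hence the map is bijective. ∎

**Proposition 5.**

1. *If $\Omega$ is a fibre functor on finite-dimensional $H(w)$-comodules, then $\Omega(w)$ is a Koszul form on $\Omega(V)$, and $P_{\Omega(w)}=P_w$.*
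2. *The map $w'\mapsto H(w,w')$ is a bijection from isomorphism classes of Koszul forms with $P_{w'}=P_w$ to isomorphism classes of left $H(w)$-Galois objects.*

*Proof.* (1) The space $\Lambda'=\bigoplus_i\Omega(\Lambda_i)$ is a graded algebra with product $\Omega(m)$ and with $\Lambda'_0=\Lambda'_d=k$.

In each internal degree, the reduced bar complex computing $\operatorname{Tor}^\Lambda(k,k)$ is a complex of finite-dimensional comodules. The functor $\Omega$ takes it to the corresponding complex for $\Lambda'$. By exactness, $\operatorname{Tor}^{\Lambda'}_{p,n}(k,k)=0$ for $p\neq n$. So $\Lambda'$ is Koszul.

The identities (1) are equalities of colinear maps, so $\Omega$ preserves them. Hence the pairings of $\Lambda'$ are perfect, $c'_i=\Omega(c_i)$, $\delta'=\Omega(\delta)$, and $t'_i=t_i$.

(2) Let $G$ be a left Galois object. Apply part 1 to $\Omega=-\square G$, and put $w'=\Omega(w)$. We have $\Lambda'_\lambda\cong\Lambda_\lambda\square G\subset\Lambda_\lambda\otimes G$. The formula $[f|x]\mapsto(f\otimes\mathrm{id})(x)$ defines an algebra map $T(Z)\to G$.

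This map respects (M) and (C), because $m'$ and $\delta'$ are restrictions of $m\otimes\mathrm{id}$ and $\delta\otimes\mathrm{id}$. The induced map $H(w,w')\to G$ is colinear by the definition of the cotensor product. It is a morphism of Galois objects, hence an isomorphism. This proves surjectivity.

Lemma 4 recovers $w'$, up to isomorphism, from the Galois object $H(w,w')$. This proves injectivity. ∎

## 6. Simple comodules

The spaces $D(\lambda)$ and $N(\lambda)$ are $H(w)$-comodules. Let $L(\lambda)$ be the image of the natural map $D(\lambda)\to N(\lambda)$. In particular, $L(\emptyset)=k$ and $L(i)=\Lambda_i$ for $i\in I$.

**Theorem 6.** *The $L(\lambda)$, for $\lambda$ a word in $I$, form a complete list of pairwise non-isomorphic simple $H(w)$-comodules, and $\operatorname{End}L(\lambda)=k$. In the Grothendieck ring,*
$$[\Lambda_\lambda]=[L(\lambda)]+\sum_{\ell(\mu)<\ell(\lambda)}n_{\lambda\mu}[L(\mu)] \tag{7}$$
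*for some integers $n_{\lambda\mu}\geq 0$. Hence this ring is the free ring $\mathbb Z\langle X_1,\dots,X_{d-1}\rangle$ on the classes $X_i=[\Lambda_i]$.*

*Proof.* We first show that $L(\lambda)\ne0$. This is a statement of linear algebra, so we may assume that $k$ is algebraically closed. Choose $\mathbf q$ with $P_{\det_{\mathbf q}}=P_w$. The equivalence of Lemma 4 is exact and preserves $m$ and $\delta$, so it preserves $L(\lambda)$. We may therefore assume that $w=\det_{\mathbf q}$. Put
$$\xi=(x_1\cdots x_{i_1})\otimes\dots\otimes(x_1\cdots x_{i_n}),\qquad \eta=(x_{i_n+1}\cdots x_d)\otimes\dots\otimes(x_{i_1+1}\cdots x_d).$$
Every factor of $\xi$ contains $x_1$, so $\xi\in D(\lambda)$. Every factor of $\eta$ contains $x_d$, so $\eta\in D(\lambda^\vee)$. By (5), $\eta$ is orthogonal to $\sum Y_p$. Since $\langle\eta,\xi\rangle\ne0$, the vector $\xi$ has non-zero image in $N(\lambda)$.

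Return to general $k$ and $w$. Let $C_n\subset H(w)$ be the $n$-th term of the filtration, with $C_{-1}=0$. It is the finite-dimensional subcoalgebra spanned by the coefficients of the $\Lambda_\lambda$ with $\ell(\lambda)\le n$. So the algebra $C_n^*$ acts faithfully on the direct sum of these $\Lambda_\lambda$, and every simple $C_n$-comodule is a composition factor of one of them.

Let $J_n\subset C_n^*$ be the annihilator of $C_{n-1}$. Theorem 3 gives
$$J_n=\bigoplus_{\ell(\lambda)=n}\operatorname{Hom}_k\bigl(N(\lambda),D(\lambda)\bigr).$$
An element $(\psi_\lambda)$ of $J_n$ acts as zero on $\Lambda_\mu$ when $\ell(\mu)<n$. When $\ell(\lambda)=n$, it acts on $\Lambda_\lambda$ as the composite
$$\Lambda_\lambda\twoheadrightarrow N(\lambda)\xrightarrow{\ \psi_\lambda\ }D(\lambda)\hookrightarrow\Lambda_\lambda. \tag{8}$$

Since $L(\lambda)$ is a subspace of $N(\lambda)$ and a quotient of $D(\lambda)$, these maps induce every linear endomorphism of $L(\lambda)$. So $L(\lambda)$ is simple, and its colinear endomorphisms are scalars.

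The $\lambda$-summand of $J_n$ kills $L(\mu)$ for every $\mu\ne\lambda$ of length at most $n$. So the $L(\lambda)$ are pairwise non-isomorphic.

By (8), $J_n$ kills both $\Lambda_\lambda/D(\lambda)$ and $D(\lambda)\cap\sum Y_p$. Thus, apart from one copy of $L(\lambda)$, all composition factors of $\Lambda_\lambda$ are $C_{n-1}$-comodules. By induction on $n$, the simple $C_n$-comodules are the $L(\mu)$ with $\ell(\mu)\le n$, and (7) holds. Every simple $H(w)$-comodule is a $C_n$-comodule for some $n$, so the list is complete.

Finally, (7) is unitriangular. So the monomials $[\Lambda_\lambda]=X_{i_1}\cdots X_{i_n}$ form a basis of the Grothendieck ring. ∎

**Lemma 7.** *Let $i,j\in I$ and $1\le e\le d$. Then $\operatorname{Hom}_{H(w)}(\Lambda_i\otimes\Lambda_j,\Lambda_e)$ is $k\,m_{ij}$ if $e=i+j$, and is zero otherwise.*

*Proof.* The ideal $J_2$ kills $\Lambda_e$. Since $N(i,j)\ne0$, (8) gives $J_2\cdot(\Lambda_i\otimes\Lambda_j)=D(i,j)$. So every morphism factors through $(\Lambda_i\otimes\Lambda_j)/D(i,j)=\Lambda_{i+j}$, which is zero if $i+j>d$. By Theorem 6, $\Lambda_1,\dots,\Lambda_d$ are pairwise non-isomorphic simple comodules with scalar endomorphisms. ∎

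## 7. The category determines the form

**Theorem 8.** *Let $w,w'$ be Koszul forms of degrees $d,d'$, and let $F:\operatorname{Comod}H(w)\to\operatorname{Comod}H(w')$ be a monoidal equivalence. Then $d=d'$, we have $F(\Lambda_i)\cong\Lambda'_i$ for all $i$, and $F(w)$ is isomorphic to a non-zero multiple of $w'$.*

*Proof.* The functor $F$ preserves finite length, and hence finite-dimensionality. For a finite-dimensional $H(w)$-comodule $M$, let $\deg M$ be the degree of the noncommutative polynomial
$$[FM]\in\mathbb Z\langle X_1,\dots,X_{d'-1}\rangle .$$
Here each $X_j$ has degree 1, and $\deg0=-\infty$.

By (7), $\deg M$ is the greatest length of a word $\mu$ such that $L'(\mu)$ is a composition factor of $FM$. The top-degree coefficients of $[FM]$ are the multiplicities of these longest factors. We have three rules.

* In a short exact sequence, the degree of the middle term is the maximum of the other two.
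* $\deg(M\otimes M')=\deg M+\deg M'$.
* $\deg M^*=\deg M$. Indeed, $F$ commutes with duals, and duality acts on the free ring as the anti-automorphism $X_j\mapsto X_{d'-j}$.

Put $a_i=\deg\Lambda_i$. Then $a_0=a_d=0$ and $a_{d-i}=a_i$. For $i\in I$, the comodule $F\Lambda_i$ is simple and non-trivial. So $a_i\ge1$, and the top-degree part of $[F\Lambda_i]$ is a single monomial with coefficient 1.

**Step 1: $a_{i+j}<a_i+a_j$ for $i,j\in I$ with $i+j\le d$.**

Since $m_{ij}$ is surjective, $a_{i+j}\le a_i+a_j$. Suppose that equality holds.

The top-degree parts of $[F(\Lambda_i\otimes\Lambda_j)]$ and $[F(\Lambda_j\otimes\Lambda_i)]$ are single monomials with coefficient 1. So each of $\Lambda_i\otimes\Lambda_j$ and $\Lambda_j\otimes\Lambda_i$ has exactly one composition factor of degree $a_i+a_j$. In both cases that factor must be the quotient $\Lambda_{i+j}$. Hence $\ker m_{ij}$ and $\ker m_{ji}$ both have degree less than $a_i+a_j$.

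Take the alternating word $\lambda=(i,j,i,j,\dots)$ of length $d+1$. Then $\deg K_p<\deg\Lambda_\lambda$ for every $p$. But $|\lambda|>d$, so $\Lambda_\lambda=\sum_pK_p$ by Lemma 1(2). This is a contradiction.

Applying the inequality to $d-i$ and $d-j$ also gives $a_{i+j-d}<a_i+a_j$ for $i,j\in I$ with $i+j\ge d$.

**Step 2: $F$ matches the generators.**

The quotient $\Lambda_\lambda/D(\lambda)$ embeds in the direct sum of the targets of the maps $1\otimes m\otimes1$. The subcomodule $\sum Y_p$ is a quotient of the direct sum of the sources of the maps $1\otimes\delta\otimes1$. By Step 1, both have degree less than $\deg\Lambda_\lambda$. Therefore
$$\deg L(\lambda)=\deg\Lambda_\lambda=\sum_sa_{i_s}\ \ge\ \ell(\lambda).$$

For $1\le j<d'$, we have $\Lambda'_j\cong FL(\lambda)$ for some non-empty word $\lambda$. Then $\deg L(\lambda)=1$, so $\ell(\lambda)=1$. The same argument applies to a quasi-inverse of $F$. Hence $d=d'$, and $F\Lambda_i\cong\Lambda'_{\sigma(i)}$ for a permutation $\sigma$ of $\{1,\dots,d\}$ with $\sigma(d)=d$.

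**Step 3: $F$ matches the forms.**

For $i\in I$, the morphism $F(m_{i1})$ is non-zero. Lemma 7 gives $\sigma(i+1)=\sigma(i)+\sigma(1)$. Thus $\sigma(i)=i\,\sigma(1)$, and $\sigma(d)=d$ forces $\sigma=\mathrm{id}$.

Fix isomorphisms $F\Lambda_i\cong\Lambda'_i$. By Lemma 7 again, each $F(m_{i1})$ becomes a non-zero multiple of $m'_{i1}$. The form $w$ is obtained by applying $m_{11},m_{21},\dots,m_{d-1,1}$ in turn. So $F(w)$ becomes a non-zero multiple of $w'$. ∎

### Proof of Theorem A and Corollary B

(1) Sufficiency was proved in Section 4. Conversely, let $F$ be a monoidal equivalence. Applying Proposition 5(1) to $F$ followed by the forgetful functor gives $P_{F(w)}=P_w$. Theorem 8 gives $P_{F(w)}=P_{w'}$.

(2) Choose an $H(w)$-$\widetilde H$-bi-Galois object. By Proposition 5(2), it is isomorphic as a left Galois object to some $H(w,w'')$ with $P_{w''}=P_w$. The latter is $H(w)$-$H(w'')$-bi-Galois. So $\widetilde H\cong H(w'')$ by (T3)(a).

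(3) A Hopf algebra isomorphism induces a monoidal equivalence that is the identity on underlying spaces and maps. Apply Theorem 8 to it. The converse follows from the universal property of $H(w)$.

(4) By Theorem 8, every monoidal equivalence sends $\Lambda_i$ to $\Lambda'_i$. By Theorem 6, the classes of the $\Lambda_i$ generate the Grothendieck ring. So an equivalence preserves dimensions exactly when $\dim\Lambda_i=\dim\Lambda'_i$ for all $i$. Now apply part 1 and (T3)(d).

Corollary B follows from part 1. Indeed, over an algebraically closed field, every polynomial of degree $d$ with constant and leading coefficients 1 equals $P_{\det_{\mathbf q}}$ for some $\mathbf q$. ∎

## 8. Examples and scope

**Calabi–Yau forms.** Suppose that $w(v_1,\dots,v_d)=(-1)^{d-1}w(v_2,\dots,v_d,v_1)$. Then $t_i=(-1)^{i(d-1)}\dim\Lambda_i$. So two such Koszul forms have quantum groups that are cocycle twists of each other exactly when their algebras have the same Hilbert series. For example, the quantum group of the superpotential of any regular three-dimensional Sklyanin algebra is a cocycle twist of that of the ordinary $3\times3$ determinant.

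**The categories for $d\ge3$.** These are never semisimple: $\delta$ embeds $\Lambda_{d-2}$ in $\Lambda_{d-1}\otimes\Lambda_{d-1}$, and by Lemma 7 this embedding does not split. Their Grothendieck rings are noncommutative by Theorem 6. So for $d\ge3$, the model $H(\det_{\mathbf q})$ in Corollary B cannot be replaced by $\mathcal O(SL_q(d))$.

**The Koszul hypothesis.** On $k^3$, let $w'(e_a,e_b,e_c)$ be 1 if $a=b=c$ and 0 otherwise. Its graded Frobenius algebra has dimensions $1,3,3,1$ and $\nu=\mathrm{id}$. So it has the same polynomial $(1+X)^3$ as the determinant. However, this algebra is not quadratic. By Proposition 5(1), no monoidal equivalence carries the determinant to $w'$.
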